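\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{\sc Remark}
\newtheorem{Qu}[Th]{\sc Questions}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\Proof}{\noindent {\sc Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\Box$}
\newcommand{\finesp}{\hspace*{\fill} $\Box$\vspace{.5\baselineskip}}
\newcommand{\espv}{\vspace{.5\baselineskip}}
\newcommand{\ptp}{\widehat{\otimes}_\pi}
\newcommand{\pti}{\widehat{\otimes}_\epsilon}
\newcommand{\Lone}{{\mathscr L}_1}
\newcommand{\Linf}{{\mathscr L}_\infty}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A local form of the Dunford-Pettis property]
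{A local form of the Dunford-Pettis property on tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is anti-Euclidean if it does not contain the spaces
$\ell_2^n$ uniformly complemented. This is a local form of the
Dunford-Pettis property (DPP). We prove that the projective tensor
product with a space $F$ preserves it if and only if $F$ is an
$\Lone$-space. For every other $F$ there is an anti-Euclidean Schur
space $E$ such that all finite dimensional spaces are almost
contractively complemented in $E\ptp F$, and $(E\ptp F)^*$ fails the
DPP. On the other hand, tensoring with an $\Lone$-space creates no
uniformly complemented $\ell_p^n$ for any $p>1$. We deduce this from a
theorem on arbitrary vector valued Banach lattices. For the injective
tensor product, the same role is played by the $\Linf$-spaces.
\end{abstract}

\maketitle

The {\it Dunford-Pettis property\/} ({\it DPP\/}) of a Banach space
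$E$ means that $\phi_n(x_n)\to0$ whenever $(x_n)$ is weakly null in
$E$ and $(\phi_n)$ is weakly null in $E^*$. The spaces $C(K)$ and
$L^1(\mu)$ have it \cite{Gr}, and so do the Schur spaces. It rules out
complemented reflexive subspaces of infinite dimension. See
\cite{DiDP} for a survey.

One would like to know which tensor products preserve this property.
Bourgain \cite{Bo2} proved it for $C(K,L^1(\mu))$, for $L^1(\mu,C(K))$
and for their duals. However, Talagrand \cite{T} showed that it can be
lost on passing from $E$ to $E\pti C[0,1]$ or to $E\ptp L^1[0,1]$.
Gonz\'alez and Guti\'errez \cite{GG}, continuing the work of Bombal and
Villanueva \cite{BV}, found many more tensor products, and duals of
tensor products, without the DPP. One of them is
$(c_0\ptp c_0)^{**}$. Their question whether the projective product of
two Schur spaces is a Schur space has just been answered in the
negative by Miranda \cite{M}.

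There is a finite dimensional phenomenon behind the example
$c_0\ptp c_0$. Like Stegall's space $\ell_1(\ell_2^n)$ \cite{S}, it
contains the spaces $\ell_2^n$ uniformly complemented \cite{CPV}. Let
us write
$$
P(E):=\{p\in[1,\infty]:\ E\mbox{ contains the spaces }\ell_p^n
\mbox{ uniformly complemented}\},
$$
and call $E$ {\it anti-Euclidean\/} if $2\notin P(E)$. For
$1<p<\infty$, the condition $p\notin P(E)$ is the DPP of the
ultrapowers of $E$, tested only on sequences dominated by the bases of
$\ell_p$ and $\ell_p^*$ (Remark~\ref{local}). An anti-Euclidean space
satisfies all these conditions. For this local form of the DPP we
determine all the factors that preserve it. Our results are the
following.

(a) If $F$ is not an $\Lone$-space, there is an anti-Euclidean Schur
space $E$ such that every finite dimensional space is almost
isometric to an almost contractively complemented subspace of
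$E\ptp F$. Moreover, $(E\ptp F)^*$ contains a complemented copy of
every separable reflexive space.

(b) If $F$ is an infinite dimensional $\Lone$-space, then
$P(E\ptp F)=P(E)\cup\{1\}$ for every $E$. So the projective product
with $F$ preserves anti-Euclidean spaces exactly when $F$ is an
$\Lone$-space. The injective product does so exactly when $F$ is an
$\Linf$-space.

(c) For every Banach lattice $X$ and every Banach space $E$, we have
$P(X(E))=P(X)\cup P(E)$. It follows that $\ell_\infty(E)$ contains a
complemented copy of $\ell_p$ $(1\leq p<\infty)$ if and only if
$p\in P(E)$.

(d) In $\ell_1\ptp(c_0\pti(\ell_1\ptp\cdots))$, with $d\geq2$ factors,
the best constant of complementation of $\ell_2^n$ is, up to absolute
constants, the square root of the $(d-1)$ times iterated logarithm
of $n$.

The closest earlier result is due to Casazza and Kalton \cite{CK}. They
proved that $\ell_1$-sums and $c_0$-sums preserve anti-Euclidean
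spaces, which gives the formula in (b) at the point $p=2$. At $p=1$
and $p=\infty$, the formula in (c) amounts to known facts on cotype.
For complemented copies of $\ell_1$ in $\ell_\infty(E)$, see
\cite[Chapter~5]{CM}. The case $d=2$ of (d) comes from \cite{FLM} and
\cite{B}; see the remark after \cite[Proposition~2.4]{CK}.\espv

All spaces are real, and $E$, $F$ stand for nonzero Banach spaces. The
exponent conjugate to $p$ is always denoted by $q$. We write $d(E,F)$
for the Banach-Mazur distance, $\ell_1^r(E)$ for the $\ell_1$-sum of
$r$ copies of $E$, and $\Ex$ for the expectation. The standard facts on
$\Lone$ and $\Linf$-spaces may be found in \cite{LR}, those on cotype
and the $2$-summing norm $\pi_2$ in \cite{DJT}, and those on Gaussian
vectors and the contraction principle in \cite{LT}.

For a finite dimensional space $Y$, let $\gamma(Y,E)$ be the infimum of
$\|u\|\|w\|$ over all operators $u:Y\to E$ and $w:E\to Y$ with
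$wu=I_Y$. Put
$$
\lambda_p(E):=\sup_n\gamma(\ell_p^n,E)\in[1,\infty],
$$
so that $p\in P(E)$ if and only if $\lambda_p(E)<\infty$. Local
reflexivity and the local duality of ultraproducts \cite[\S7]{H} give
\begin{equation}\label{dual}
\gamma(Y,E)=\gamma(Y^*,E^*),\qquad
\gamma\bigl(Y,(E_m)_{\mathcal U}\bigr)=\lim_{\mathcal U}\gamma(Y,E_m).
\end{equation}
Here and below, ultraproducts are taken along free ultrafilters on the
positive integers. By Khintchine's inequality, an anti-Euclidean space
satisfies $P(E)\subseteq\{1,\infty\}$.

A {\it sequence\/} $(E_m)$ of spaces is called anti-Euclidean if
$\sup_n\inf_m\gamma(\ell_2^n,E_m)=\infty$. By (\ref{dual}), its
ultraproducts are then anti-Euclidean. If a sequence of finite
dimensional spaces is not anti-Euclidean, one of its ultraproducts has
a complemented copy of $\ell_2$. Hence, a sequence of finite
dimensional spaces is anti-Euclidean as soon as all its ultraproducts
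have the DPP, or all of them are anti-Euclidean.\espv

We start with the theorem of Casazza and Kalton.

\begin{Prop}{\rm \cite[Proposition~2.4]{CK}}\label{ck}
If the sequence $(E_m)$ is anti-Euclidean, then so is the space
$(\sum_mE_m)_{\ell_1}$.
\end{Prop}

Terms may be repeated, so it follows that every sequence
$(\ell_1^{r_m}(E_m))$ is anti-Euclidean as well.

Let $\delta>0$. A {\it $(p,\delta)$-system of length $k$\/} in $E$
consists of vectors $x_1,\ldots,x_k\in E$ and functionals
$\phi_1,\ldots,\phi_k\in E^*$ such that $\phi_i(x_i)\geq\delta$ for all
$i$, and
$$
\Bigl\|\sum_ia_ix_i\Bigr\|\leq\|a\|_p\,,\qquad
\Bigl\|\sum_ia_i\phi_i\Bigr\|\leq\|a\|_q\qquad(a\in\R^k).
$$
If $\lambda_p(E)<1/\delta$, there are such systems of every length.
Conversely:

\begin{Lemma}\label{system}
If $E$ has $(p,\delta)$-systems of every length, then
$\lambda_p(E)\leq1/\delta$.
\end{Lemma}

\Proof
Take a system of length $k$, and shrink its vectors so that
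$\phi_i(x_i)=\delta$. The columns of the matrix $(\phi_i(x_j))$ are in
the unit ball of $\ell_p^k$, and its rows are in that of $\ell_q^k$.
Since $\min(p,q)\leq2$, we get $\sum_{i,j}\phi_i(x_j)^2\leq k$. By
averaging, there is a set of $n$ indices on which
$\sum_{i\neq j}\phi_i(x_j)^2\leq n^2/(k-1)$. These indices define
contractions $u:\ell_p^n\to E$ and $w:E\to\ell_p^n$. For fixed $n$, we
have $wu\to\delta I$ as $k\to\infty$.\fin

\begin{Rem}\label{local}{\rm
Let $1<p<\infty$. By (\ref{dual}) and Lemma~\ref{system}, we have
$p\notin P(E)$ if and only if the following holds in every ultrapower
$G$ of $E$: if $(x_n)\subset G$ is dominated by the basis of $\ell_p$
and $(\phi_n)\subset G^*$ by the basis of $\ell_q$, then
$\phi_n(x_n)\to0$. Such sequences are weakly null, so this is a
restricted DPP.

A $(p,\delta)$-system of length $2k$ in $E\oplus_1F$ yields a
$(p,\delta/2)$-system of length $k$ in one of the summands. So the
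direct sum of two anti-Euclidean spaces is anti-Euclidean.}
\end{Rem}

We shall produce our systems at random. A {\it random pair in $E$\/} is
a square integrable random variable $(y,\psi)$ with values in a finite
dimensional subspace of $E\times E^*$. Independent copies of it are
denoted by $(y_j,\psi_j)$.

\begin{Lemma}\label{random}
Let $(y^N,\psi^N)$ be a sequence of random pairs in $E$ such that
$\Ex\,\psi^N(y^N)\geq\delta>0$. Suppose that, for every $k$ and every
$a\in\R^k$,
$$
\limsup_N\Ex\Bigl\|\sum_ja_jy_j^N\Bigr\|\leq\|a\|_p\,,\qquad
\limsup_N\Ex\Bigl\|\sum_ja_j\psi_j^N\Bigr\|\leq\|a\|_q\,,
$$
and that the variances of these two random norms tend to zero. Then
$\lambda_p(E)\leq1/\delta$.
\end{Lemma}

\Proof
Fix $k$ and $0<\eps<\delta$; we omit the index $N$. Apply Chebyshev's
inequality to the points of finite nets in the unit spheres of
$\ell_p^k$ and $\ell_q^k$. With probability tending to $1$, we get
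$$
\Bigl\|\sum_ja_jy_j\Bigr\|\leq(1+\eps)\|a\|_p\,,\qquad
\Bigl\|\sum_ja_j\psi_j\Bigr\|\leq(1+\eps)\|a\|_q
$$
for all $a\in\R^k$. Both $(\|y\|-1)^+$ and $(\|\psi\|-1)^+$ tend to
zero in $L^2$, so $\Ex(\psi(y)-1)^+\to0$. Since
$$
\psi(y)\leq\delta-\eps+{\bf 1}_{\{\psi(y)\geq\delta-\eps\}}+(\psi(y)-1)^+,
$$
the event $\psi(y)\geq\delta-\eps$ has probability at least $\eps/2$
for large $N$. It therefore holds for all $k$ copies with probability
at least $(\eps/2)^k$. For large $N$, some outcome satisfies all these
conditions, and gives a $(p,(\delta-\eps)/(1+\eps)^2)$-system of length
$k$. Now use Lemma~\ref{system}.\finesp

The next two propositions show that estimates on expectations are
enough. The first is in the spirit of Figiel and Tomczak-Jaegermann
\cite{FT} and of \cite[\S2]{CK}. For $u:\ell_2^n\to E$, let
$\ell(u):=\Ex\|ug\|$, where $g$ is a standard Gaussian vector. Recall
that
$$
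\tfrac12\|u\|\leq\ell(u)\leq\sqrt n\,\|u\|,\qquad
\ell(uS)\leq\ell(u)\|S\|,\qquad \Var\|ug\|\leq\|u\|^2 .
$$
By Sudakov's minoration, there is an absolute constant $c_1$ such that,
for $N\geq2$, the set $u^*(B_{E^*})$ is covered by $N$ balls of radius
$c_1\ell(u)/\sqrt{\log N}$. Projecting onto the orthogonal complement
of their centres, we obtain an orthogonal projection $\Pi$ with
\begin{equation}\label{sud}
\dim\ker\Pi\leq N,\qquad \|u\Pi\|\leq c_1\ell(u)/\sqrt{\log N}.
\end{equation}

Given also $v:\ell_2^n\to E^*$, the operator $v^*u$ on $\ell_2^n$
satisfies $\langle v^*ua,b\rangle=(vb)(ua)$. Let $\rho_N(T)$ be the sum
of the singular values of $T$ after the first $N$. This is the
distance, in the trace norm, from $T$ to the operators of rank at most
$N$. Define
$$
\tau_N(E):=\sup\{\rho_N(v^*u):\ n\geq1,\ \ell(u)\leq1,\ \ell(v)\leq1\}.
$$
This sequence is nonincreasing, and $\tau_N(E^*)=\tau_N(E)$ by local
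reflexivity. Clearly,
\begin{equation}\label{trace}
\tr(v^*u)\leq N\|u\|\|v\|+\tau_N(E)\,\ell(u)\,\ell(v).
\end{equation}

\begin{Prop}\label{gauss}
For every $E$, we have $\lim_N\tau_N(E)=1/\lambda_2(E)$.
\end{Prop}

\Proof
By (\ref{trace}), $1/\gamma(\ell_2^n,E)\leq N/n+\tau_N(E)$. Hence,
$1/\lambda_2(E)\leq\tau_N(E)$.

Suppose now that $\tau_N(E)>\delta>0$ for all $N$. Choose $u,v$ with
$\ell(u),\ell(v)\leq1$ and $\rho_{2N}(v^*u)>\delta$. Let $\Pi,\Pi'$ be
the projections given by (\ref{sud}) for $u$ and $v$. The operators
$v^*u$ and $\Pi'v^*u\Pi$ differ by an operator of rank at most $2N$, so
the second has trace norm greater than $\delta$. Thus
$\tr\bigl((v\Pi'O)^*u\Pi\bigr)>\delta$ for some orthogonal
transformation $O$. The random pairs $(u\Pi g,v\Pi'Og)$ satisfy the
hypotheses of Lemma~\ref{random} with $p=2$. So
$\lambda_2(E)\leq1/\delta$.\finesp

For $p\neq2$, the rotation invariance of $g$ is replaced by the
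approximate dilation invariance of the harmonic series. This device is
familiar from Krivine's theorem and, in the form used here, from
\cite{DH}. Given $N$, put
$$
h_N:=\sum_{i=1}^N\frac1i\,,\qquad d_i:=\frac1{ih_N}\quad(1\leq i\leq N),
$$
with the convention $d_i^{1/\infty}=1$.

\begin{Prop}\label{harm}
Let $p\neq2$, $0<\delta\leq1$ and $R>0$. Suppose that for every $N$
there is a symmetric random pair $(x,\phi)$ in $E$ with
$\|x\|\leq R$, $\|\phi\|\leq R$, $\Ex\,\phi(x)\geq\delta$, and
$$
\Ex\Bigl\|\sum_{i=1}^Nd_i^{1/p}x_i\Bigr\|\leq1,\qquad
\Ex\Bigl\|\sum_{i=1}^Nd_i^{1/q}\phi_i\Bigr\|\leq1 .
$$
Then $\lambda_p(E)\leq1/\delta$.
\end{Prop}

\Proof
If $p=\infty$, then $\Ex\|\sum_{i\leq N}x_i\|\leq1$ while
$\Ex\|x\|\geq\delta/R$. So $E$ has no finite cotype, and
$\lambda_\infty(E)=1$ by the Maurey-Pisier theorem. If $p=1$, apply
this argument to $E^*$ and use (\ref{dual}).

Let $1<p<\infty$, and let $N$ be large. Put $K=\lceil\log N\rceil$,
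$L=\lfloor N/K\rfloor$, and
$$
y=\sum_{i=1}^Ld_i^{1/p}x_i\,,\qquad \psi=\sum_{i=1}^Ld_i^{1/q}\phi_i\,.
$$
Then $\Ex\,\psi(y)\geq\delta h_L/h_N$, and $h_L/h_N\to1$. It is
therefore enough to check the remaining hypotheses of
Lemma~\ref{random}. We do this for $y$; the argument for $\psi$ is the
same, with $q$ in place of $p$.

Let $a\in\R^K$ with $\|a\|_p\leq1$, and $S=\sum_ja_jy_j$. This is a
combination of $KL\leq N$ independent copies of $x$, with coefficients
of modulus $(|a_j|^pd_i)^{1/p}$. For $t>0$, the number of pairs $(j,i)$
with $|a_j|^pd_i\geq t$ is at most
$\sum_j|a_j|^p/(th_N)\leq1/(th_N)$. So the $l\,$th largest of the
numbers $|a_j|^pd_i$ does not exceed $d_l$. The contraction principle
gives
\begin{equation}\label{mean}
\Ex\|S\|\leq1 .
\end{equation}

The terms of $S$ are independent, centred, and bounded in norm by
$b:=Rh_N^{-1/p}$, which tends to zero. For such sums we have
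\cite[Theorem~11.8]{BLM}
$$
\Var\|S\|\leq2\sup_{\xi\in B_{E^*}}\Ex\,\xi(S)^2+8b\,\Ex\|S\| .
$$
The supremum equals $\|a\|_2^2\,s^2$, where
$s^2:=\sup_{\xi\in B_{E^*}}\Ex\,\xi(y)^2$. So it remains to prove that
$s\to0$. If $p<2$, then
$$
s^2\leq R^2\sum_id_i^{2/p}\leq R^2h_N^{1-2/p}\to0 .
$$
If $p>2$, take $a=K^{-1/p}(1,\ldots,1)$ and $\xi\in B_{E^*}$. Put
$W=\xi(S)$ and $\kappa=\Ex W^2$. By H\"older's inequality and
(\ref{mean}),
$$
\kappa^3\leq(\Ex|W|)^2\,\Ex W^4\leq3\kappa^2+b^2\kappa .
$$
Hence $\kappa\leq4$ as soon as $b\leq1$. Since
$\kappa=K^{1-2/p}\,\Ex\,\xi(y)^2$, we get
$s^2\leq4K^{2/p-1}\to0$.\finesp

Let now $X$ be a nonzero Banach lattice, and let
$z=\sum_if_i\otimes x_i\in X\otimes E$. By Kakutani's theorem, there is
a lattice isomorphism $\iota$ of some $C(K)$ onto an ideal of $X$, not
necessarily closed, that contains the $f_i$. The image under $\iota$ of
the function $\|\sum_i(\iota^{-1}f_i)(\cdot)x_i\|$ is
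$$
|z|:=\sup_{\xi\in B_{E^*}}\sum_i\xi(x_i)f_i\in X .
$$
We denote by $X(E)$ the completion of $X\otimes E$ under the norm
$\|\,|z|\,\|_X$. When $X$ is $C(K)$, $c_0$, $L^r(\mu)$ with $r<\infty$,
or any order continuous function space, this is the usual space of
$E$-valued functions. Both $X$ and $E$ are isometric to contractively
complemented subspaces of $X(E)$.

The following lemma reduces everything to finite sums.

\begin{Lemma}\label{model}
Let $u:\ell_2^n\to X(E)$ and $v:\ell_2^n\to X(E)^*$ be operators, and
$\eps>0$. There are a finite set $\Omega$, positive operators
$J:\R^\Omega\to X^{**}$ and $J':\R^\Omega\to X^*$ with
$\langle Js,J't\rangle=\sum_\omega s_\omega t_\omega$, and operators
$u_\omega:\ell_2^n\to E$ and $v_\omega:\ell_2^n\to E^*$, such that
$\|v^*u-\sum_\omega v_\omega^*u_\omega\|\leq\eps$ and, for
$\|a\|_2\leq1$,
$$
\bigl\|J(\|u_\omega a\|)_\omega\bigr\|\leq\|ua\|+\eps,\qquad
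\bigl\|J'(\|v_\omega a\|)_\omega\bigr\|\leq\|va\|+\eps .
$$
\end{Lemma}

\Proof
We may assume that $u$ has its range in $X\otimes E$. Then
$u=(\iota\otimes I)U$, with $\iota$ as above and
$U:\ell_2^n\to C(K)\otimes E$.

Suppose a positive measure $\mu$ on $K$ satisfies
$\int f\,d\mu\leq c\|\iota f\|$ for all $f\geq0$. By the Riesz
decomposition property, the formula
$$
\tilde\mu(h):=\sup\Bigl\{\int f\,d\mu:\ 0\leq\iota f\leq h\Bigr\}
\qquad(h\in X,\ h\geq0)
$$
defines a positive $\tilde\mu\in X^*$, with $\|\tilde\mu\|\leq c$ and
$\iota^*\tilde\mu=\mu$. The map $\mu\mapsto\tilde\mu$ is additive,
positively homogeneous and monotone.

By Singer's theorem, the functional $(va)\circ(\iota\otimes I)$ on
$C(K,E)$ is an $E^*$-valued measure $m_a$. For $f\geq0$, its variation
satisfies
$$
\int f\,d|m_a|=\sup_{\|z\|_\infty\leq1}\int fz\,dm_a\leq\|va\|\,\|\iota f\| .
$$
Let $\nu=\sum_i|m_{e_i}|$, where $(e_i)$ is the basis of $\ell_2^n$,
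and let $g_a=d|m_a|/d\nu$. Since $|g_a-g_b|\leq\|a-b\|_2$, the set
$\{g_a:\|a\|_2\leq1\}$ is compact in $L^\infty(\nu)$. Given $\eta>0$,
there is therefore a finite Borel partition $(K_\omega)$ of $K$ such
that, on each piece and for $\|a\|_2\leq1$, the oscillation of $Ua$ and
the essential oscillation of $g_a$ are at most $\eta$. Discard the
$\nu$-null pieces, pick $k_\omega\in K_\omega$, and put
$u_\omega a=(Ua)(k_\omega)$, $v_\omega a=m_a(K_\omega)$,
$$
Js=\iota^{**}\Bigl(\sum_\omega s_\omega{\bf 1}_{K_\omega}\Bigr),\qquad
J't=\sum_\omega\frac{t_\omega}{\nu(K_\omega)}\,(\nu|_{K_\omega})^\sim .
$$
Then $\langle Js,J't\rangle=\sum_\omega s_\omega t_\omega$. Moreover,
$$
\sum_\omega\|u_\omega a\|{\bf 1}_{K_\omega}\leq\|Ua(\cdot)\|+\eta,\qquad
\sum_\omega\frac{\|v_\omega a\|}{\nu(K_\omega)}\,\nu|_{K_\omega}
\leq|m_a|+\eta\nu .
$$
So the three errors in the statement are at most $\eta\nu(K)$,
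$\eta\|\iota{\bf 1}\|$ and $\eta\|\tilde\nu\|$, respectively.\finesp

When using this lemma, we write $\alpha(s):=\|J|s|\,\|$ and
$\beta(t):=\|J'|t|\,\|$. These are lattice norms on $\R^\Omega$. They
satisfy $\|Js\|\leq\alpha(s)$, $\|J't\|\leq\beta(t)$ and
$\sum_\omega|s_\omega t_\omega|\leq\alpha(s)\beta(t)$.

\begin{Lemma}\label{step}
For all $N$ and $M$, we have
$\tau_{NM}(X(E))\leq\tau_N(E)+4N\sqrt{\tau_M(X)}$.
\end{Lemma}

\Proof
By Lemma~\ref{model}, it is enough to bound $\rho_{NM}(T)$ when
$T=\sum_\omega v_\omega^*u_\omega$ and
$$
\Ex\,\alpha\bigl((\|u_\omega g\|)_\omega\bigr)\leq1,\qquad
\Ex\,\beta\bigl((\|v_\omega g\|)_\omega\bigr)\leq1 .
$$
Put $A_\omega=\ell(u_\omega)$ and $B_\omega=\ell(v_\omega)$. By
convexity, $\sum_\omega A_\omega B_\omega\leq\alpha(A)\beta(B)\leq1$.
Take singular value decompositions
$$
v_\omega^*u_\omega=\sum_js_{\omega j}\langle\,\cdot\,,e_{\omega j}\rangle
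f_{\omega j}\,,\qquad s_{\omega1}\geq s_{\omega2}\geq\cdots,
$$
and let $\eta>0$. The terms with $j>N$ contribute at most $\tau_N(E)$
to the trace norm of $T$. The terms with $j\leq N$ and
$s_{\omega j}\leq\eta A_\omega B_\omega$ contribute at most $N\eta$.

Fix $j\leq N$, and let $T_j$ be the sum of the remaining terms of index
$j$. For the $\omega$ occurring in $T_j$, put
$$
(Ua)_\omega=\frac{s_{\omega j}\langle a,e_{\omega j}\rangle}{2B_\omega}\,,
\qquad (Va)_\omega=2B_\omega\langle a,f_{\omega j}\rangle,
$$
and let the other coordinates be zero. Then
$\langle T_ja,b\rangle=\langle JUa,J'Vb\rangle$. Since
$$
s_{\omega j}\langle a,e_{\omega j}\rangle=(v_\omega f_{\omega j})(u_\omega a),
\qquad
s_{\omega j}\langle a,f_{\omega j}\rangle=(v_\omega a)(u_\omega e_{\omega j}),
$$
we have $|(Ua)_\omega|\leq\|u_\omega a\|$ and
$|(Va)_\omega|\leq4\|v_\omega a\|/\eta$. Hence $\ell(JU)\leq1$ and
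$\ell(J'V)\leq4/\eta$, so that $\rho_M(T_j)\leq4\tau_M(X^*)/\eta$.
Altogether,
$$
\rho_{NM}(T)\leq\tau_N(E)+N\eta+4N\tau_M(X)/\eta .
$$
Now take the infimum over $\eta$.\fin

\begin{Th}\label{lattice}
Let $X$ be a nonzero Banach lattice and $1\leq p\leq\infty$. If
$p\notin P(X)$, then $\lambda_p(X(E))=\lambda_p(E)$ for every Banach
space $E$. In particular,
$$
P(X(E))=P(X)\cup P(E).
$$
\end{Th}

\Proof
Only the inequality $\lambda_p(E)\leq\lambda_p(X(E))$ needs a proof.
For $p=2$, let first $M\to\infty$ and then $N\to\infty$ in
Lemma~\ref{step}, and use Proposition~\ref{gauss}.

Let $p\neq2$ and $0<\eps<\delta<1/\lambda_p(X(E))$. For each $n$,
Lemma~\ref{model} provides $\Omega$, $J$, $J'$, vectors
$x_{i\omega}\in E$ and functionals $\phi_{i\omega}\in E^*$
$(i\leq n,\ \omega\in\Omega)$ such that
$\sum_\omega\phi_{i\omega}(x_{i\omega})\geq\delta$ for each $i$, and
\begin{equation}\label{upper}
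\alpha\Bigl(\Bigl(\Bigl\|\sum_ia_ix_{i\omega}\Bigr\|\Bigr)_\omega\Bigr)
\leq\|a\|_p\,,\qquad
\beta\Bigl(\Bigl(\Bigl\|\sum_ia_i\phi_{i\omega}\Bigr\|\Bigr)_\omega\Bigr)
\leq\|a\|_q\,.
\end{equation}
Since $\lambda_q(X^*)=\infty$, Lemma~\ref{system} gives an integer $k$
such that $X^*$ has no $(q,\eps/4)$-system of length $\eps k/4$ or
more. Note that $k$ does not depend on $n$. Put
$$
\bar A_\omega=\frac1n\sum_i\|x_{i\omega}\|,\qquad
\bar B_\omega=\frac1n\sum_i\|\phi_{i\omega}\|,
$$
$$
D_i=\bigl\{\omega:\ \|x_{i\omega}\|>4k\bar A_\omega\ \mbox{ or }\
\|\phi_{i\omega}\|>4k\bar B_\omega\bigr\}.
$$
We claim that
\begin{equation}\label{peaks}
\frac1n\sum_i\sum_{\omega\in D_i}\|x_{i\omega}\|\,\|\phi_{i\omega}\|\leq\eps .
\end{equation}

Assume not. Choose $i_1,\ldots,i_k$ independently and uniformly in
$\{1,\ldots,n\}$. Consider the disjoint sets
$D_j'=D_{i_j}\setminus\bigcup_{l\neq j}D_{i_l}$ and the vectors
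$$
s^j=\bigl(\|x_{i_j\omega}\|{\bf 1}_{D_j'}(\omega)\bigr)_\omega\,,\qquad
t^j=\bigl(\|\phi_{i_j\omega}\|{\bf 1}_{D_j'}(\omega)\bigr)_\omega\,.
$$
Each $\omega$ lies in at most $n/(2k)$ of the sets $D_i$, so it avoids
$\bigcup_{l\neq j}D_{i_l}$ with probability at least $1/2$. The numbers
$\langle Js^j,J't^j\rangle$ thus have expectation at least $\eps/2$,
and they belong to $[0,1]$. Fix an outcome for which at least
$\eps k/4$ of them are $\geq\eps/4$, and keep only these $j$. The
corresponding $i_j$ are distinct, because $D_j'\neq\emptyset$. By
disjointness,
$$
\Bigl|\sum_ja_js^j_\omega\Bigr|\leq\max_j\|a_jx_{i_j\omega}\|
\leq\mathop{\rm Average}_{\pm}\Bigl\|\sum_j\pm a_jx_{i_j\omega}\Bigr\| .
$$
So (\ref{upper}) gives $\|\sum_ja_jJs^j\|\leq\|a\|_p$, and likewise
$\|\sum_ja_jJ't^j\|\leq\|a\|_q$. The pairs $(J't^j,Js^j)$ form a
$(q,\eps/4)$-system in $X^*$, against the choice of $k$. This proves
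(\ref{peaks}).

Now fix $N$, and take $n\geq N^3/\eps$. Choose $i$ uniformly in
$\{1,\ldots,n\}$ and, independently, a random sign $\zeta$. For each
$\omega$, define the symmetric random pair
$$
(x^\omega,\phi^\omega):=\zeta\,{\bf 1}_{\{\omega\notin D_i\}}\,
(x_{i\omega},\phi_{i\omega}).
$$
By (\ref{peaks}),
$\sum_\omega\Ex\,\phi^\omega(x^\omega)\geq\delta-\eps$. Put
$$
A_\omega=\Ex\Bigl\|\sum_{l=1}^Nd_l^{1/p}x_l^\omega\Bigr\|+\eps\bar A_\omega\,,
\qquad
B_\omega=\Ex\Bigl\|\sum_{l=1}^Nd_l^{1/q}\phi_l^\omega\Bigr\|+\eps\bar B_\omega\,.
$$
By the contraction principle, these expectations do not decrease if we
omit the indicator functions. Among $N$ independent indices $i_l$,
there is a repetition with probability at most $N^2/n$. So convexity
and (\ref{upper}) give
$$
\alpha(A)\leq\Ex\Bigl\|\sum_{l=1}^N\zeta_ld_l^{1/p}e_{i_l}\Bigr\|_p+\eps
\leq1+\frac{N^3}n+\eps\leq1+2\eps .
$$
In the same way, $\beta(B)\leq1+2\eps$. Therefore
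$\sum_\omega A_\omega B_\omega\leq(1+2\eps)^2$. If
$A_\omega B_\omega=0$, then $\phi^\omega(x^\omega)=0$. Hence, for some
$\omega$,
$$
\Ex\,\phi^\omega(x^\omega)\geq\delta'A_\omega B_\omega>0,\qquad
\mbox{where }\ \delta':=\frac{\delta-\eps}{(1+2\eps)^2}\,.
$$
The pair $(x^\omega/A_\omega,\phi^\omega/B_\omega)$ satisfies the
conditions of Proposition~\ref{harm}, with the constants $\delta'$ and
$R=4k/\eps$. Neither depends on $N$. So $\lambda_p(E)\leq1/\delta'$,
and the result follows.\finesp

The ultrapowers of an $L^r$-space are $L^r$-spaces. So, in infinite
dimensions, the classical results on their complemented subspaces give
$P(L^1(\mu))=\{1\}$ and $P(L^r(\mu))=\{2,r\}$ for $1<r<\infty$. By
duality, $P(C(K))=\{\infty\}$. We obtain:

\begin{Cor}\label{bochner}
For every Banach space $E$, we have

{\rm (a)} $\lambda_p(L^1(\mu,E))=\lambda_p(E)$ if $p\neq1$;

{\rm (b)} $\lambda_p(C(K,E))=\lambda_p(c_0(E))=\lambda_p(E)$ if
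$p\neq\infty$;

{\rm (c)} $\lambda_p(L^r(\mu,E))=\lambda_p(E)$ if $1<r<\infty$ and
$p\neq2,r$.
\end{Cor}

\begin{Cor}\label{positive}
Let $F$ be infinite dimensional.

{\rm (a)} If $F$ is an $\Lone$-space, then $P(E\ptp F)=P(E)\cup\{1\}$.

{\rm (b)} If $F$ is an $\Linf$-space, then
$P(E\pti F)=P(E)\cup\{\infty\}$.
\end{Cor}

\Proof
An $\Lone$-space is a directed union of uniformly complemented
subspaces $G$, uniformly isomorphic to spaces $\ell_1^r$
\cite[Theorem~III]{LR}. The subspaces $E\otimes G$ of $E\ptp F$ have a
dense union, and are uniformly isomorphic to the spaces $\ell_1^r(E)$.
By a small perturbation, $P(E\ptp F)\subseteq P(\ell_1(E))$, which is
$P(E)\cup\{1\}$. The reverse inclusion holds because $E$ and $F$ are
complemented in $E\ptp F$. The proof of (b) is the same, with
$c_0(E)$.\fin

\begin{Cor}\label{linfty}
Let $1\leq p<\infty$. The space $\ell_\infty(E)$ contains a
complemented copy of $\ell_p$ if and only if $E$ contains the spaces
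$\ell_p^n$ uniformly complemented.
\end{Cor}

\Proof
If $p\in P(E)$, then $\ell_\infty(E)$ has a complemented copy of
$(\sum_n\ell_p^n)_{\ell_\infty}$. We embed $\ell_p$ in this sum by
taking initial segments. The coordinatewise limit along an ultrafilter
is a left inverse of this embedding.

Conversely, let $G\subset\ell_\infty(E^{**})$ be finite dimensional.
Local reflexivity, applied in each coordinate, gives an operator
$G\to\ell_\infty(E)$ of norm at most $2$ that fixes
$G\cap\ell_\infty(E)$. By compactness, every operator
$w:\ell_\infty(E)\to\ell_p^n$ has an extension to
$\ell_\infty(E^{**})=c_0(E)^{**}$ of norm at most $2\|w\|$. So
$P(\ell_\infty(E))\subseteq P(c_0(E))=P(E)\cup\{\infty\}$.\finesp

We turn to the converse of Corollary~\ref{positive}, for which we need
a large supply of anti-Euclidean spaces. Let $c\geq1$. An exact
sequence of finite dimensional spaces
$$
0\longrightarrow G\stackrel{j}{\longrightarrow}V
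\stackrel{\pi}{\longrightarrow}H\longrightarrow0
$$
will be called {\it $c$-exact\/} if $j$, $j^{-1}$ (on $jG$) and $\pi$
have norm at most $c$, and $\pi$ comes with a {\it selection\/}
$\sigma$. By this we mean a homogeneous right inverse, not necessarily
linear, with $\|\sigma h\|\leq c\|h\|$. Given a positive integer $m$,
put $\theta=1/(mc^2)$, and let $V^{(m)}$ be the space $V$ with the norm
$$
\|x\|_{(m)}:=\inf\Bigl\{\|g\|+\sum_i\|h_i\|:\
x=jg+\theta\sum_i\sigma h_i\Bigr\},
$$
where the sums are finite. This is the familiar way of bringing a
twisted sum close to the direct sum; compare \cite{KO}.

\begin{Lemma}\label{weight}
{\rm (a)} The map $j:G\to V^{(m)}$ is a contraction. The norms of $V$
and $V^{(m)}$ are equivalent, with constants depending only on $c$ and
$m$.

{\rm (b)} For each $m$, let $0\to G_m\to V_m\to H_m\to0$ be
$c_m$-exact. If the sequences $(G_m)$ and $(H_m)$ are anti-Euclidean,
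then so is $(V_m^{(m)})$.
\end{Lemma}

\Proof
(a) The first assertion is clear, and so is
$\|x\|\leq c\|x\|_{(m)}$. Writing $x=jg+\sigma\pi x$, we get
$\|x\|_{(m)}\leq(c+c^3+c/\theta)\|x\|$.

(b) If $h=\sum_ih_i$, then
\begin{equation}\label{defect}
\theta\Bigl(\sum_i\sigma h_i-\sigma h\Bigr)=jg'\qquad\mbox{with}\quad
\|g'\|\leq\frac2m\sum_i\|h_i\| .
\end{equation}
The map $\Phi(g,h):=jg+\theta\sigma h$ is a homogeneous bijection from
$G\oplus_1H$ onto $V$. If $\Phi(g,h)=jg_0+\theta\sum_i\sigma h_i$, then
$h=\sum_ih_i$ and $g=g_0+g'$, with $g'$ as in (\ref{defect}). Hence,
$$
\|\Phi(g,h)\|_{(m)}\leq\|g\|+\|h\|\leq(1+2/m)\,\|\Phi(g,h)\|_{(m)}\,.
$$
Again by (\ref{defect}), $\Phi$ is additive up to an error of at most
$2/m$ times the sum of the norms. So the maps $\Phi$ induce a linear
isometry of $(G_m)_{\mathcal U}\oplus_1(H_m)_{\mathcal U}$ onto
$(V_m^{(m)})_{\mathcal U}$. By Remark~\ref{local}, all these
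ultraproducts are anti-Euclidean.\finesp

In the next lemma, it is essential that the constants do not depend on
the given spaces. The proof uses one step of the push-out construction
of Kisliakov and Pisier (see \cite{Pi}). The idea of presenting an
arbitrary space as a summand of a twisted sum of better spaces appears
in \cite{CG}.

\begin{Lemma}\label{hide}
There are constants $W_m$ with the following property. For every
sequence $(C_m)$ of nonzero finite dimensional spaces, there are finite
dimensional spaces $C_m'$ and an anti-Euclidean sequence $(D_m)$ such
that $d(C_m\oplus_1C_m',D_m)\leq W_m$ for all $m$.
\end{Lemma}

\Proof
For each $n$, fix a finite dimensional $\ell_\infty$-space $L_n$ and an
operator $\iota_n:\ell_2^n\to L_n$ with
$\|h\|\leq\|\iota_nh\|\leq2\|h\|$. Each ultraproduct of the spaces
$L_n/\iota_n\ell_2^n$ is a quotient of a $C(K)$-space by a reflexive
subspace. It has the DPP, because this property passes to quotients by
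subspaces without copies of $\ell_1$ \cite{DiDP}. Let $Z$ be the
$\ell_1$-sum of the spaces $L_n/\iota_n\ell_2^n$, each repeated
infinitely often. By Proposition~\ref{ck}, $Z$ is anti-Euclidean. By
Proposition~\ref{gauss}, $\tau_N(Z)\to0$.

Let $C$ be a space of dimension $n$. Choose contractions
$t_1,\ldots,t_r:\ell_2^n\to C$ whose convex hull contains all operators
of norm at most $1/2$. Put $V=C\oplus_1\ell_1^r(L_n)$, and define
$j:\ell_1^r(\ell_2^n)\to V$ by
$$
j(h_1,\ldots,h_r)=\Bigl(-\sum_it_ih_i,\ \iota_nh_1,\ldots,\iota_nh_r\Bigr).
$$
Then $\|h\|\leq\|jh\|\leq3\|h\|$. Let $\widehat C$ be the quotient of
$V$ by the range of $j$. The natural map $C\to\widehat C$ is an
isometry, and $\widehat C/C=\ell_1^r(L_n/\iota_n\ell_2^n)$ is
contractively complemented in $Z$.

Suppose $u:\ell_2^k\to\widehat C$ and $w:\widehat C\to\ell_2^k$ satisfy
$wu=I$, $\|u\|=1$ and $\|w\|=\lambda$. As an operator on $V$, $w$ has
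components $w_0$ on $C$ and $w_1,\ldots,w_r$ on the copies of $L_n$,
and $w_0t_i=w_i\iota_n$. The little Grothendieck theorem gives
$\pi_2(w_i)\leq2\lambda$, so $\pi_2(w_0t_i)\leq4\lambda$. Hence
$\pi_2(w_0t)\leq8\lambda$ for every contraction $t:\ell_2^n\to C$. As
$\dim C=n$, this means that $\pi_2(w_0)\leq8\lambda$.

Therefore $w_0$ has an extension $w':\widehat C\to\ell_2^k$ with
$\pi_2(w')\leq8\lambda$, and $\tr(w'u)\leq8\lambda\sqrt k$. The
operator $w-w'$ has norm at most $9\lambda$ and factors through
$\widehat C/C$. By (\ref{trace}), for every $N$,
$$
k=\tr(w'u)+\tr((w-w')u)\leq8\lambda\sqrt k+9\lambda\bigl(N+k\,\tau_N(Z)\bigr).
$$
So $\gamma(\ell_2^k,\widehat C)\to\infty$ as $k\to\infty$, uniformly in
$C$. In particular, the sequence $(\widehat C_m)$ is anti-Euclidean.

Write $n_m$, $r_m$ and $V_m$ for the objects attached to $C_m$, and put
$$
M_m=\ell_{m+1}^{2^{n_m}},\qquad G_m=\ell_1^{r_m}(M_m).
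$$
The ultraproducts of $(M_m)$ are abstract $M$-spaces, so they have the
DPP. By Proposition~\ref{ck}, $(G_m)$ is anti-Euclidean. By
Khintchine's inequality, $M_m$ has a complemented copy of
$\ell_2^{n_m}$, with constants depending only on $m$. So $G_m$ is
isomorphic to $\ell_1^{r_m}(\ell_2^{n_m})\oplus_1G_m'$ for some $G_m'$,
with a constant of the same kind. We get $c_m$-exact sequences
$$
0\longrightarrow G_m\longrightarrow V_m\oplus_1G_m'
\longrightarrow\widehat C_m\longrightarrow0,
$$
where $c_m$ depends only on $m$. Put $D_m=(V_m\oplus_1G_m')^{(m)}$, and
apply Lemma~\ref{weight}.\fin

\begin{Th}\label{converse}
Suppose $F$ is not an $\Lone$-space. Then there is an anti-Euclidean
space $E$, which is an $\ell_1$-sum of finite dimensional spaces, such
that
$$
\gamma(Y,E\ptp F)=1
$$
for every nonzero finite dimensional space $Y$. Moreover, $(E\ptp F)^*$
contains a complemented copy of the dual of every separable Banach
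space, and so it fails the DPP.
\end{Th}

\Proof
For every $0<\eta<1$ there are finite dimensional spaces
$A_0\subset B_0$ and a nonzero $z_0\in A_0\otimes F$ with
\begin{equation}\label{gap}
\|z_0\|_{B_0\ptp F}\leq\eta\,\|z_0\|_{A_0\ptp F}\,.
\end{equation}
Otherwise, by the Hahn-Banach theorem, every contraction $A_0\to F^*$
would have an extension to $B_0$ of norm at most $1/\eta$. By weak$^*$
compactness, $F^*$ would be injective, and $F$ would be an
$\Lone$-space \cite{LR}.

Let $(Y_m)$ be a sequence of polyhedral spaces that is dense, for the
Banach-Mazur distance, among the finite dimensional spaces, and in
which every term occurs infinitely often. For $Y=Y_m$, fix a metric
surjection $Q:\ell_1^M\to Y$ with $M>\dim Y$, a linear right inverse
$S$ of $Q$, and a basis $\kappa_1,\ldots,\kappa_r$ of $\ker Q$. We omit
the index $m$ when possible. For each $m$, take $A_0$, $B_0$ and $z_0$
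as in (\ref{gap}), with $\eta=\eta_m$ to be chosen later. A constant
will be called {\it controlled\/} if it is bounded in terms of $m$
alone, whatever the choice of the numbers $\eta_m$.

Apply Lemma~\ref{hide} to the spaces $A_0$ and to the spaces $B_0/A_0$.
We get anti-Euclidean sequences $(A_m)$ and $(C_m)$, where $A=A_m$ is
isomorphic to $A_0\oplus_1A'$ and $C=C_m$ to $(B_0/A_0)\oplus_1C'$,
with controlled constants. Let $B=B_0\oplus_1A'\oplus_1C'$. We have a
$c$-exact sequence
$$
0\longrightarrow A\stackrel{j}{\longrightarrow}B
\stackrel{\pi}{\longrightarrow}C\longrightarrow0,
$$
with a selection $\sigma$, and with $c$ controlled. Let
$z\in A\otimes F$ be the image of $z_0$, normalized in $A\ptp F$, and
let $\tilde z=(j\otimes I)z$. By (\ref{gap}), the norm of $\tilde z$ in
$B\ptp F$ is at most a controlled multiple of $\eta$.

Consider the subspace
$$
V:=\ell_1^M\otimes jA+\ker Q\otimes B
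$$
of $\ell_1^M(B)$. The map $I\otimes\pi$ takes $V$ onto
$\ker Q\otimes C$, with kernel $\ell_1^M\otimes jA$. Using the basis
$(\kappa_i)$, we identify $\ker Q\otimes C$ with $\ell_1^r(C)$. This
gives an exact sequence
$$
0\longrightarrow\ell_1^M(A)\longrightarrow V\longrightarrow\ell_1^r(C)
\longrightarrow0
$$
with a controlled constant, and with the selection
$(h_i)\mapsto\sum_i\kappa_i\otimes\sigma h_i$. Put
$$
E_m:=V^{(m)},\qquad E:=\Bigl(\sum_mE_m\Bigr)_{\ell_1}.
$$
By Proposition~\ref{ck}, the sequences formed by the spaces
$\ell_1^M(A)$ and by the spaces $\ell_1^r(C)$ are anti-Euclidean. So is
$(E_m)$, by Lemma~\ref{weight}, and so is $E$, by Proposition~\ref{ck}
again.

We now factor the identity of $Y$ through $E_m\ptp F$. The map
$Q\otimes I$ takes $V$ into $Y\otimes jA$, so we may define
$$
\Theta:=(I\otimes j^{-1})(Q\otimes I):E_m\longrightarrow Y\ptp A .
$$
This map is a contraction on $\ell_1^M(A)$, and it vanishes on the
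values of the selection. By the definition of the norm of $V^{(m)}$, we
have $\|\Theta\|\leq1$. Take a bilinear form $\Lambda$ of norm one on
$A\times F$ with $\Lambda(z)=1$. Define $w:E_m\ptp F\to Y$ and
$u:Y\to E_m\ptp F$ by
$$
w(x\otimes f):=\bigl(I\otimes\Lambda(\cdot,f)\bigr)\Theta x,\qquad
u(y):=Sy\otimes\tilde z .
$$
Then $\|w\|\leq1$ and $wu(y)=\Lambda(z)\,QSy=y$.

To estimate $u$, let $\|y\|\leq1$, and choose $\xi$ in the unit ball of
$\ell_1^M$ with $Q\xi=y$. Then $\kappa:=Sy-\xi$ belongs to $\ker Q$,
its norm is at most $\|S\|+1$, and
$$
u(y)=\xi\otimes\tilde z+\kappa\otimes\tilde z .
$$
The map $a\mapsto\xi\otimes ja$ is a contraction from $A$ into $E_m$.
So the first term has norm at most $\|z\|_{A\ptp F}=1$. The map
$b\mapsto\kappa\otimes b$ takes the whole of $B$ into $E_m$, with a
controlled norm. So the norm of the second term is at most a controlled
multiple of $\|\tilde z\|_{B\ptp F}$, hence of $\eta$. Choosing
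$\eta_m$ small enough, we obtain
$$
\gamma(Y_m,E_m\ptp F)\leq1+1/m .
$$

Since $E\ptp F=(\sum_mE_m\ptp F)_{\ell_1}$, the first assertion
follows. We also see that $(\sum_mY_m)_{\ell_1}$ is isomorphic to a
complemented subspace of $E\ptp F$. Johnson \cite{J} proved that the
dual of this sum contains a complemented copy of the dual of every
separable space.\fin

\begin{Cor}\label{proj}
For an infinite dimensional Banach space $F$, the following conditions
are equivalent:

{\rm (a)} $F$ is an $\Lone$-space;

{\rm (b)} $P(E\ptp F)=P(E)\cup\{1\}$ for every $E$;

{\rm (c)} $E\ptp F$ is anti-Euclidean whenever $E$ is;

{\rm (d)} $(E\ptp F)^*$ has no complemented copy of $\ell_2$ whenever
$E$ is an anti-Euclidean Schur space.
\end{Cor}

\Proof
(a) $\Ra$ (b) is Corollary~\ref{positive}, and (b) $\Ra$ (c) is
immediate.

(c) $\Ra$ (d) follows from (\ref{dual}).

(d) $\Ra$ (a) follows from Theorem~\ref{converse}, since an
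$\ell_1$-sum of finite dimensional spaces is a Schur space.\fin

\begin{Cor}\label{inj}
For an infinite dimensional Banach space $F$, the following conditions
are equivalent:

{\rm (a)} $F$ is an $\Linf$-space;

{\rm (b)} $P(E\pti F)=P(E)\cup\{\infty\}$ for every $E$;

{\rm (c)} $E\pti F$ is anti-Euclidean whenever $E$ is;

{\rm (d)} $(E\pti F)^{**}$ has no complemented copy of $\ell_2$
whenever $E^*$ is an anti-Euclidean Schur space.
\end{Cor}

\Proof
Only (d) $\Ra$ (a) needs a new argument. If $F$ is not an
$\Linf$-space, then $F^*$ is not an $\Lone$-space \cite{LR}. Let
$(\sum_mE_m)_{\ell_1}$ be the space given by Theorem~\ref{converse} for
$F^*$, and put $E=(\sum_mE_m^*)_{c_0}$. Then
$E\pti F=(\sum_mE_m^*\pti F)_{c_0}$, and its dual is $E^*\ptp F^*$. So
(d) fails.\fin

\begin{Rem}\label{cotype}{\rm
In (\ref{gap}) we can take $B_0=\ell_1^N$. Indeed, map $\ell_1^N$ onto
$B_0$ by an almost metric surjection, and replace $A_0$ by its
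preimage. Lift an operator $A_0\to F^*$ to this preimage. Every
extension of the lifted operator to $\ell_1^N$ descends to $B_0$, so
the obstruction to extending it remains.

Now run the proof of Theorem~\ref{converse} with $A=A_0$,
$B=\ell_1^N$ and $E_m=V$, with no change of norm. It gives a subspace
$E$ of $\ell_1$ such that $\gamma(Y,E\ptp F)=1$ for all $Y$. Hence, $F$
is an $\Lone$-space if and only if $E\ptp F$ has finite cotype for
every subspace $E$ of $\ell_1$.}
\end{Rem}

We end by measuring what is lost when the two admissible operations are
iterated. Let
$$
Z_d:=\ell_1\ptp(c_0\pti(\ell_1\ptp\cdots))=\ell_1(c_0(\ell_1(\cdots))),
$$
with $d$ factors. Put $\log_0t=t$ and
$\log_{i+1}t=\max(1,\log\log_it)$.

\begin{Th}\label{tower}
There is an absolute constant $c\geq1$ such that, for all $d\geq2$ and
$n\geq1$,
$$
c^{-1}\sqrt{\log_{d-1}n}\leq\gamma(\ell_2^n,Z_d)\leq c\sqrt{\log_{d-1}n}\,.
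$$
\end{Th}

\Proof
The constants $c_i$ below are absolute. Let $u:\ell_2^n\to\ell_1$ and
$v:\ell_2^n\to\ell_\infty$ have coordinates
$\langle\cdot,a_i\rangle$ and $\langle\cdot,b_i\rangle$. Then
$v^*u=\sum_i\langle\cdot,a_i\rangle b_i$ and
$\sum_i\|a_i\|_2\leq2\ell(u)$. Applying (\ref{sud}) to $v$, we get
$$
\tau_M(c_0)=\tau_M(\ell_1)\leq2c_1/\sqrt{\log M}\,.
$$
Let $G_i$ be the space formed by the $i$ innermost factors of $Z_d$.
Let $N_1\geq3$ and $N_{i+1}=2^{N_i^9}$. Lemma~\ref{step}, with $N=N_i$
and $M=2^{N_i^8}$, gives
$\tau_{N_{i+1}}(G_{i+1})\leq\tau_{N_i}(G_i)+c_2/N_i$. Therefore, for
$N=N_{d-1}$,
$$
\tau_N(G_{d-1})\leq c_3/\sqrt{\log N_1}\,.
$$

Suppose $u=(u_i):\ell_2^n\to Z_d=\ell_1(G_{d-1})$ and
$v=(v_i):\ell_2^n\to Z_d^*$ satisfy $v^*u=I$. We have
$\|v_i\|\leq\|v\|$ and $\sum_i\ell(u_i)\leq\sqrt n\,\|u\|$. By
(\ref{trace}),
$$
n=\sum_i\tr(v_i^*u_i)\leq
\sqrt n\,\|u\|\|v\|\bigl(2N+\sqrt n\,\tau_N(G_{d-1})\bigr).
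$$
The lower bound is trivial unless $\log_{d-2}n\geq3^{12}$. In that
case, take $N_1=\lfloor(\log_{d-2}n)^{1/12}\rfloor$. Since
$\log(N_{i+1}^{12})\leq N_i^{12}$, we have $N^{12}\leq n$. So
$$
\frac1{\|u\|\|v\|}\leq\frac2{N_1}+\frac{c_3}{\sqrt{\log N_1}}
\leq\frac{c_4}{\sqrt{\log_{d-1}n}}\,.
$$

For the upper bound we use random subspaces, as in \cite{FLM}. Put
$n_i=\lceil10\log_{d-1-i}n\rceil$ for $1\leq i\leq d-1$, and
$n_d=n_{d-1}=10n$. Then $\log n_i\leq n_{i-1}$ for $i\geq2$, and
$\log n_1\leq4\log_{d-1}n$. Let $D=n_1\cdots n_d$. Starting from the
absolute values of an array in $\R^D$, take alternately maxima and
averages over the first, second, \ldots, $d\,$th index. The two ways of
doing this define two norms, which are dual to each other under the
pairing $D^{-1}\sum s_lt_l$. The one ending with an average gives a
space isometric to a contractively complemented subspace of $Z_d$.

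For either norm, we follow from level to level its Gaussian mean and
its Euclidean Lipschitz constant $L$. Both start at most at $1$. An
average over $n_i$ terms keeps the mean and divides $L$ by
$\sqrt{n_i}$. A maximum keeps $L$ and, by Gaussian concentration, adds
at most $L\sqrt{2\log n_i}$ to the mean. For $i\geq2$, this increment
is
$$
\sqrt{\frac{2\log n_i}{n_{i-1}n_{i-3}\cdots}}\leq
\sqrt{\frac2{n_{i-3}n_{i-5}\cdots}}\,,
$$
where an empty product is $1$. As all $n_i\geq10$, these increments add
up to less than $3$. So both norms have mean at most
$\mu:=4+\sqrt{2\log n_1}$ and Lipschitz constant at most
$(10n)^{-1/2}$.

Let $\Gamma:\ell_2^n\to\R^D$ be a standard Gaussian matrix. Using a
$1/2$-net of the sphere with at most $5^n$ points, we get
$\Ex\|\Gamma\|\leq2(\mu+1)$ for either norm. The expected square of the
Hilbert-Schmidt norm of $D^{-1}\Gamma^t\Gamma-I$ is
$n(n+1)/D\leq1/50$. By Markov's inequality, some $\Gamma$ has both
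norms at most $6(\mu+1)$ and satisfies
$\|D^{-1}\Gamma^t\Gamma-I\|\leq1/2$. Hence,
$\gamma(\ell_2^n,Z_d)$ is at most twice the product of these two norms.
Only one of the two norms starts with a maximum; for the other, $\mu$
may be replaced by $4$ throughout. So
$\gamma(\ell_2^n,Z_d)\leq360(\mu+1)$, which is the required
bound.\fin

\begin{Qu}{\rm
Let $F$ be a Banach space that is not an $\Lone$-space. The space $E$
of Theorem~\ref{converse} has the DPP, and all its duals are
anti-Euclidean. Can $E$ be chosen so that all its duals have the DPP?
In view of Remark~\ref{cotype}, can it be chosen to be at once
anti-Euclidean and a subspace of $\ell_1$?}
\end{Qu}

\begin{thebibliography}{99}

\bibitem{BV} F. Bombal and I. Villanueva, On the Dunford-Pettis
property of the tensor product of $C(K)$ spaces, {\it Proc.\ Amer.\
Math.\ Soc.} {\bf 129} (2001), 1359--1363.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\it
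Concentration Inequalities,} Oxford University Press, Oxford 2013.

\bibitem{B} J. Bourgain, {\it New classes of ${\mathscr L}_p$-spaces,}
Lecture Notes in Math. {\bf 889}, Springer, Berlin 1981.

\bibitem{Bo2} J. Bourgain, On the Dunford-Pettis property, {\it Proc.\
Amer.\ Math.\ Soc.} {\bf 81} (1981), 265--272.

\bibitem{CPV} F. Cabello S\'anchez, D. P\'erez-Garc\'{\i}a and
I. Villanueva, Unexpected subspaces of tensor products, {\it J. London
Math.\ Soc.} (2) {\bf 74} (2006), 512--526.

\bibitem{CK} P. G. Casazza and N. J. Kalton, Uniqueness of
unconditional bases in $c_0$-products, {\it Studia Math.} {\bf 133}
(1999), 275--294.

\bibitem{CG} J. M. F. Castillo and M. Gonz\'alez, The Dunford-Pettis
property is not a three-space property, {\it Israel J. Math.} {\bf 81}
(1993), 297--299.

\bibitem{CM} P. Cembranos and J. Mendoza, {\it Banach Spaces of
Vector-Valued Functions,} Lecture Notes in Math. {\bf 1676}, Springer,
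Berlin 1997.

\bibitem{DH} W. van Dam and P. Hayden, Universal entanglement
transformations without communication, {\it Phys.\ Rev.\ A} {\bf 67}
(2003), 060302.

\bibitem{DiDP} J. Diestel, A survey of results related to the
Dunford-Pettis property, {\it Contemp.\ Math.} {\bf 2} (1980), 15--60.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely
Summing Operators,} Cambridge University Press, Cambridge 1995.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, The
dimension of almost spherical sections of convex bodies, {\it Acta
Math.} {\bf 139} (1977), 53--94.

\bibitem{FT} T. Figiel and N. Tomczak-Jaegermann, Projections onto
Hilbertian subspaces of Banach spaces, {\it Israel J. Math.} {\bf 33}
(1979), 155--171.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, The Dunford-Pettis
property on tensor products, {\it Math.\ Proc.\ Cambridge Philos.\
Soc.} {\bf 131} (2001), 185--192.

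\bibitem{Gr} A. Grothendieck, Sur les applications lin\'eaires
faiblement compactes d'espaces du type $C(K)$, {\it Canad.\ J. Math.}
{\bf 5} (1953), 129--173.

\bibitem{H} S. Heinrich, Ultraproducts in Banach space theory, {\it J.
Reine Angew.\ Math.} {\bf 313} (1980), 72--104.

\bibitem{J} W. B. Johnson, A complementary universal conjugate Banach
space and its relation to the approximation problem, {\it Israel J.
Math.} {\bf 13} (1972), 301--310.

\bibitem{KO} N. J. Kalton and M. I. Ostrovskii, Distances between
Banach spaces, {\it Forum Math.} {\bf 11} (1999), 17--48.

\bibitem{LT} M. Ledoux and M. Talagrand, {\it Probability in Banach
Spaces,} Springer, Berlin 1991.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, The
${\mathscr L}_p$-spaces, {\it Israel J. Math.} {\bf 7} (1969),
325--349.

\bibitem{M} V. Miranda, Schur properties in tensor products of Banach
spaces and Banach lattices, preprint, arXiv:2612.44761.

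\bibitem{Pi} G. Pisier, Counterexamples to a conjecture of
Grothendieck, {\it Acta Math.} {\bf 151} (1983), 181--208.

\bibitem{S} C. Stegall, Duals of certain spaces with the Dunford-Pettis
property, {\it Notices Amer.\ Math.\ Soc.} {\bf 19} (1972), A-799.

\bibitem{T} M. Talagrand, La propri\'et\'e de Dunford-Pettis dans
$C(K,E)$ et $L^1(E)$, {\it Israel J. Math.} {\bf 44} (1983), 317--321.

\end{thebibliography}
\end{document}
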